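\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Hilbert's irreducibility theorem and the Northcott property]{Hilbert's irreducibility theorem and the\\ Northcott property of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a field of algebraic numbers with the Northcott property has to be Hilbertian.
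We prove that it does if it is pseudo-algebraically closed and Galois over $\Q$, and that its absolute Galois group is then free.
Over an arbitrary field with the Northcott property we prove Hilbert's irreducibility theorem for covers of the line with at most three branch points,
and over a large one we realize every finite simple group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A number field has only finitely many elements of bounded height, and it satisfies Hilbert's irreducibility theorem.
Both statements make sense for every field $K\subseteq\Qbar$.
Following Bombieri and Zannier \cite{BZ}, $K$ has the {\bf Northcott property (N)} if every subset of $K$ on which the absolute logarithmic Weil height $h$ is bounded is finite.
It is {\bf Hilbertian} if any finitely many irreducible polynomials in $K(T)[X]$ simultaneously stay irreducible under infinitely many specializations $T\mapsto t\in K$.

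The comparison of height conditions with notions from field arithmetic was taken up by Amoroso, David and Zannier \cite{ADZ}.
They consider the weaker {\bf Bogomolov property (B)}, which asks that the nonzero values of $h$ on $K$ be bounded away from $0$.
Hilbertian fields need not have (N), as $\Q^{\rm ab}$ shows, and fields with (B) need not be Hilbertian (Remark \ref{rem:B}).
This leaves the question whether (N) implies Hilbertianity, on which we know of no earlier result.
Familiar examples with (N) are Hilbertian, but for reasons unrelated to heights:
Kuyk's theorem \cite[Theorem 16.11.3]{FJ} applies to the abelian extensions of \cite{BZ},
and Haran's diamond theorem \cite[Theorem 13.8.3]{FJ} applies to composita of linearly disjoint Galois extensions.

Our main result, Proposition \ref{prop4}, answers the question for pseudo-algebraically closed Galois extensions of $\Q$.
We do not settle it for arbitrary fields, but a part of Hilbert's theorem does follow from (N) alone.
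If $F/K(T)$ is a finite Galois extension and $t\in K$, we write $F_t$ for the residue field of $F$ at a place over $T=t$.

\begin{Proposition}\label{prop1}
Let $K\subseteq\Qbar$ have the Northcott property and let $F/K(T)$ be a finite Galois extension with at most three branch points in $\PP^1(\Qbar)$.
Then $\Gal(F_t/K)\cong\Gal(F/K(T))$ for infinitely many $t\in K$.
\end{Proposition}

For example, all symmetric groups are Galois groups over every field with (N), and so is the Monster, by Thompson's realization \cite{Thompson}.

Recall that $K$ is {\bf pseudo-algebraically closed (PAC)} if $V(K)\neq\emptyset$ for all geometrically integral $K$-varieties $V$.
Fehm \cite[Proposition 1.2]{Fehm} constructed a PAC Galois extension of $\Q$ with (N), and Checcoli and Fehm \cite{CF} gave a second construction of PAC fields with (N).
Every projective profinite group of at most countable rank is the absolute Galois group of some PAC subfield of $\Qbar$.
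Property (N) removes this freedom from the solvable part:

\begin{Proposition}\label{prop2}
If $K\subseteq\Qbar$ is PAC and has the Northcott property, then the Galois group of the maximal solvable extension of $K$ is the free prosolvable group of countably infinite rank.
\end{Proposition}

For simple groups it is enough that $K$ be {\bf large} in the sense of Pop \cite{Pop}, i.e.~that a smooth $K$-curve with one $K$-rational point has infinitely many.
PAC fields are large.

\begin{Proposition}\label{prop3}
Let $K\subseteq\Qbar$ be large and have the Northcott property.
For every finite simple group $S$ and every finite extension $L/K$ there is a Galois extension of $K$ with group $S$ that is linearly disjoint from $L$.
\end{Proposition}

From this we deduce the main result:

\begin{Proposition}\label{prop4}
Let $K\subseteq\Qbar$ be PAC and have the Northcott property.
Assume that $K/\Q$ is Galois or, more generally, that $K$ is the union of a tower $K_0\subseteq K_1\subseteq\dots$
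in which $K_0$ is Hilbertian and each $K_{i+1}/K_i$ is Galois, possibly infinite.
Then $K$ is Hilbertian, and its absolute Galois group is the free profinite group $\hat F_\omega$ of countably infinite rank.
\end{Proposition}

So all PAC Galois extensions of $\Q$ with (N) have isomorphic absolute Galois groups, and every finite group occurs over each of them.
Here (N) cannot be omitted: the maximal solvable extension of a PAC Galois extension of $\Q$ is again PAC and Galois over $\Q$, but it is not Hilbertian.

Our main tool is a criterion, proved in Section \ref{sec:criterion}, which gives Hilbert's theorem for covers of $\PP^1$ whose degree exceeds the gonality of the covering curve.
Proposition \ref{prop1} follows from it directly.
Proposition \ref{prop2} rests on Kummer theory and the Fong--Swan theorem.
For Proposition \ref{prop3} we obtain covers of small genus by patching.
This uses a theorem on generators of simple groups, so Propositions \ref{prop3} and \ref{prop4} depend on the classification of finite simple groups.

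\section{The gonality criterion}\label{sec:criterion}

\noindent
Curves are smooth, projective and geometrically connected, and $G_K$ denotes the absolute Galois group of $K$.
The following proof combines two classical ideas:
the counting proof of Hilbert's theorem \cite[Chapter 9]{SerreMW},
and the descent on heights by which (N) limits the invariant sets of polynomial maps, cf.~\cite{DZ}.
We have no upper bound for the number of elements of $K$ of bounded height, so we compare the counting function with itself.

\begin{Theorem}\label{thm:gonality}
Let $K\subseteq\Qbar$ have (N).
For $i=1,\dots,m$ let $X_i$ be a curve over $K$ and let $\varphi_i,f_i\colon X_i\rightarrow\PP^1$ be nonconstant $K$-morphisms with $\deg f_i<\deg\varphi_i$.
Then
$$
 Z:=\PP^1(K)\setminus\bigcup_{i=1}^m\varphi_i(X_i(K))
$$
is infinite.
\end{Theorem}

\begin{proof}
Choose positive integers $a<b$ such that $\lambda:=a/b>\deg f_i/\deg\varphi_i$ for all $i$.
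The divisor $a\varphi_i^*(\infty)-bf_i^*(\infty)$ has positive degree, hence is ample, so an associated height function is bounded below.
Thus there is $c>0$ with
\begin{equation}\label{eqn:height}
 h(f_i(x))\leq\lambda h(\varphi_i(x))+c\quad\mbox{ for all $i$ and all }x\in X_i(\Qbar).
\end{equation}
For each $t\in\PP^1(K)\setminus Z$ choose $i$ and $x\in X_i(K)$ with $\varphi_i(x)=t$, and put $\psi(t)=f_i(x)\in\PP^1(K)$.
The fibers of $\psi$ have at most $D:=\sum_i\deg f_i$ elements.

Suppose that $Z$ is finite.
By (N), the number $\nu(B)$ of $t\in\PP^1(K)$ with $h(t)\leq B$ is finite, and (\ref{eqn:height}) gives
$$
 \nu(B)\leq|Z|+D\cdot\nu(\lambda B+c).
$$
Fix $\theta$ with $\lambda<\theta<1$ and $B_0>0$ such that $\lambda B+c\leq\theta B$ for all $B\geq B_0$.
With $C=|Z|+D$ we get $\nu(B)\leq C\nu(\theta B)$ for $B\geq B_0$.
On the other hand $\nu(B)\geq e^B$, since $\Z\subseteq K$.
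Therefore
$$
 \exp(\theta^{-j}B_0)\leq\nu(\theta^{-j}B_0)\leq C^j\nu(B_0)
$$
for every $j\geq0$, which is false for large $j$.
\end{proof}

\begin{Corollary}\label{cor}
Let $K\subseteq\Qbar$ have (N) and let $F/K(T)$ be a finite Galois extension with group $G$.
Assume that every intermediate field $K(T)\subsetneqq M\subseteq F$ that is regular over $K$ has genus less than $[M:K(T)]-1$.
Then infinitely many $t\in K$ are unramified in $F$ with decomposition group $G$.
For these, $\Gal(F_t/K)\cong G$.
\end{Corollary}

\begin{proof}
Let $M_1,\dots,M_m$ be the intermediate fields other than $K(T)$ that have a $K$-rational place.
Each $M_i$ is regular over $K$, so it corresponds to a cover $\varphi_i\colon X_i\rightarrow\PP^1$, where $X_i$ is a curve with a point $P_i\in X_i(K)$.
If $g_i$ is its genus, Riemann--Roch applied to $(g_i+1)P_i$ gives a nonconstant $f_i\in M_i$ with $\deg f_i\leq g_i+1<\deg\varphi_i$.
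By Theorem \ref{thm:gonality}, infinitely many $t\in K$ are unramified in $F$ and lie in none of the sets $\varphi_i(X_i(K))$.
The fixed field of a decomposition group at such a $t$ has a $K$-rational place over $t$.
So it is none of the $M_i$, and therefore equals $K(T)$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}

\noindent
Let $K(T)\subsetneqq M\subseteq F$ be regular over $K$, of genus $g$ and of degree $n\geq2$ over $K(T)$.
Each branch point contributes at most $n-1$ to the Riemann--Hurwitz formula, so
$$
 2g-2\leq-2n+3(n-1).
$$
Thus $g\leq\frac{n-1}{2}<n-1$, and Corollary \ref{cor} applies.

\begin{Remark}\label{rem:B}
In Propositions \ref{prop1} and \ref{prop3} one cannot replace (N) by (B).
The field $\Q^{\rm tr}$ of totally real numbers has (B) by \cite{Schinzel} and is large by \cite{Pop}.
However, $1+t^2$ is a square in $\Q^{\rm tr}$ for every $t\in\Q^{\rm tr}$,
and $\Q^{\rm tr}$ has no cyclic extension of degree $3$ because its absolute Galois group is generated by involutions.
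\end{Remark}

\section{Proof of Proposition \ref{prop2}}\label{sec:solvable}

\noindent
The Northcott property enters through the following lemma, in which $K$ need not be PAC.

\begin{Lemma}\label{lem:H1}
Let $K\subseteq\Qbar$ have (N) and let $W$ be a finite simple $G_K$-module on which $G_K$ acts through a solvable group.
Then $H^1(G_K,W)$ is infinite.
\end{Lemma}

\begin{proof}
Let $p$ be the prime number with $pW=0$.
Choose a finite Galois extension $L/K$ with solvable group $\Gamma$ such that $\mu_p\subseteq L$ and $G_L$ acts trivially on $W$.
Then $V:=\Hom(W,\mu_p)$ is a simple $\F_p[\Gamma]$-module.
By inflation-restriction and Kummer theory, the cokernel of
$$
 H^1(G_K,W)\rightarrow H^1(G_L,W)^\Gamma\cong\Hom_\Gamma(V,L^\times/L^{\times p})
$$
embeds into the finite group $H^2(\Gamma,W)$.
So it suffices to show that the right hand side is infinite.

Choose a number field $k\subseteq K$ and a Galois extension $L_0/k$ inside $L$ such that restriction $\Gamma\rightarrow\Gal(L_0/k)$ is an isomorphism.
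Given $m\geq1$, take $m$ distinct primes of $k$ that are totally split in $L_0$.
For the $j$-th of them, let $u_j\in L_0$ generate a positive power of a prime of $L_0$ over it.
The elements $\sigma u_j$ with $\sigma\in\Gamma$ and $1\leq j\leq m$ are multiplicatively independent, so they generate a $\Gamma$-module $U\cong\Z[\Gamma]^m$.
Put
$$
 U'=\{x\in L^\times: x^n\in U\mbox{ for some }n\geq1\}.
$$
Every class in $U'/U$ contains an $x$ such that $x^n=\prod(\sigma u_j)^{a_{\sigma,j}}$ with $0\leq a_{\sigma,j}<n$, and then $h(x)\leq|\Gamma|\sum_jh(u_j)$.
As (N) passes to finite extensions \cite[Theorem 2.1]{DZ}, $U'/U$ is finite.
For the same reason the torsion subgroup $\mu$ of $U'$, which is the group of all roots of unity in $L$, is finite.
Hence $\Lambda:=U'/\mu$ is a finitely generated free abelian group, and $\Lambda\otimes\Q\cong\Q[\Gamma]^m$.

The Fong--Swan theorem \cite[Theorem 38]{SerreRep} says that over a sufficiently large $p$-adic field, every simple modular representation of a solvable group lifts to characteristic zero.
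So there is a finite extension of $\Q_p$, with valuation ring $\mathcal O$ and residue field $\F$,
and an $\mathcal O[\Gamma]$-lattice $\tilde V$ such that $\tilde V\otimes_{\mathcal O}\F$ is a simple summand of the semisimple module $V\otimes\F$.
The $\mathcal O$-module $\Hom_{\mathcal O[\Gamma]}(\tilde V,\Lambda\otimes\mathcal O)$ is free of rank $m\cdot{\rm rk}\,\tilde V$,
and its reduction injects into $\Hom_{\F[\Gamma]}(\tilde V\otimes_{\mathcal O}\F,\Lambda\otimes\F)$.
Therefore $\dim_{\F_p}\Hom_\Gamma(V,\Lambda/p\Lambda)\geq m$.

Now the exact sequence $0\rightarrow\mu/\mu^p\rightarrow U'/U'^p\rightarrow\Lambda/p\Lambda\rightarrow0$ gives
$$
 \dim_{\F_p}\Hom_\Gamma(V,U'/U'^p)\geq m-\dim_{\F_p}\Ext^1_{\F_p[\Gamma]}(V,\mu/\mu^p),
$$
and the last term does not depend on $m$.
By the definition of $U'$, the map $U'/U'^p\rightarrow L^\times/L^{\times p}$ is injective.
Since $m$ was arbitrary, the lemma follows.
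\end{proof}

An {\em embedding problem} over $K$ consists of a finite Galois extension $L/K$, with group $\Gamma$ and restriction map $\alpha\colon G_K\rightarrow\Gamma$,
and an epimorphism of finite groups $\beta\colon E\rightarrow\Gamma$.
A {\em solution} is a continuous epimorphism $\gamma\colon G_K\rightarrow E$ with $\beta\gamma=\alpha$.
We call the problem {\em basic} if $\beta$ has a homomorphic section and $\ker\beta$ is a minimal normal subgroup of $E$.
The next reduction is standard.

\begin{Lemma}\label{lem:basic}
Let $K\subseteq\Qbar$ be PAC and let $\mathcal C$ be the class of all finite groups or of all finite solvable groups.
If every basic embedding problem over $K$ with $E\in\mathcal C$ has a solution, then the maximal pro-$\mathcal C$ quotient of $G_K$ is the free pro-$\mathcal C$ group of countably infinite rank.
\end{Lemma}

\begin{proof}
As $G_K$ has at most countable rank, by Iwasawa's theorem \cite[Theorem 24.8.1]{FJ} it suffices to solve every embedding problem with $E\in\mathcal C$.
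By induction on $|\ker\beta|$ we may assume that $\ker\beta$ is minimal normal in $E$.
Since $K$ is PAC, $G_K$ is projective \cite[Theorem 11.6.2]{FJ}, so there is a homomorphism $\alpha'\colon G_K\rightarrow E$ with $\beta\alpha'=\alpha$.
Let $\Gamma'$ be its image and $E'=E\times_\Gamma\Gamma'\in\mathcal C$.
The projection $E'\rightarrow\Gamma'$ is split by the diagonal.
Its kernel $\ker\beta\times1$ is minimal normal in $E'$, because $E'\rightarrow E$ is surjective.
So $\alpha'$ and $E'\rightarrow\Gamma'$ form a basic embedding problem, and a solution of it, composed with $E'\rightarrow E$, solves the given one.
\end{proof}

Now let $K$ be PAC with (N), and consider a basic embedding problem with $E$ solvable.
Then $E=W\rtimes\Gamma$ for a simple $\Gamma$-module $W$.
By Lemma \ref{lem:H1} there is a cocycle $z\colon G_K\rightarrow W$ whose class is not inflated from the finite group $H^1(\Gamma,W)$.
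Then $z(G_L)$ is a nonzero $\Gamma$-submodule of $W$, hence equal to $W$, so $\sigma\mapsto(z(\sigma),\alpha(\sigma))$ is a solution.
Proposition \ref{prop2} thus follows from Lemma \ref{lem:basic}.

\section{Proof of Proposition \ref{prop3}}

\noindent
We may assume that $L/K$ is Galois.
If $S=\Z/p\Z$, then Lemma \ref{lem:H1} for the trivial module shows that $K$ has infinitely many cyclic extensions of degree $p$, and only finitely many of them lie in $L$.
So let $S$ be nonabelian.

We want to apply Corollary \ref{cor}, so we need a Galois cover of $\PP^1$ with group $S$ and small genus.
We use Harbater's patching construction \cite{Harbater}, see also \cite{Liu}:

\begin{Theorem}\label{thm:Harbater}
Let $\hat K$ be a field of characteristic zero that is complete with respect to a nontrivial non-archimedean absolute value,
and let $G$ be a finite group generated by subgroups $G_1,\dots,G_r$.
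For each $j$ let $X_j\rightarrow\PP^1$ be a Galois cover of curves over $\hat K$ with group $G_j$ that is unramified at some point of $X_j(\hat K)$.
Then there is a Galois cover of curves $X\rightarrow\PP^1$ over $\hat K$ with group $G$
whose list of ramification indices, one for each geometric branch point, is the concatenation of the lists of the $X_j$.
\end{Theorem}

The statement about ramification is read off from the construction.
After a change of coordinate for each $X_j$, their branch points lie in pairwise disjoint discs.
The cover $X$ is induced from $X_j$ over the $j$-th disc and is trivial outside the discs.

\begin{Lemma}\label{lem:cover}
Let $K$ be a large field of characteristic zero and $G$ a finite group generated by elements of orders $e_1,\dots,e_r\in\{2,3\}$.
Then there is a Galois extension $F/K(T)$ with group $G$, regular over $K$, whose genus $g_F$ satisfies
$$
 2g_F-2=\kappa\,|G|,\qquad\mbox{where }\kappa=-2+\sum_{j=1}^r2\Big(1-\frac1{e_j}\Big).
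$$
\end{Lemma}

\begin{proof}
The automorphisms $x\mapsto-x$ and $x\mapsto1/(1-x)$ of $\PP^1$ have orders $2$ and $3$.
The corresponding quotient maps are cyclic covers of $\PP^1$, each with two geometric branch points and with unramified rational points.
So Theorem \ref{thm:Harbater} gives a Galois cover $X\rightarrow\PP^1$ over $\hat K=K((q))$ with group $G$ and ramification indices $e_1,e_1,\dots,e_r,e_r$.
By Riemann--Hurwitz, $X$ has the stated genus.

The cover and the action of $G$ are defined over a finitely generated $K$-subalgebra $R$ of $\hat K$.
After inverting a nonzero element of $R$, we may assume that $X$ is smooth and projective over $R$ with geometrically connected fibers,
that $X\rightarrow\PP^1_R$ is $G$-invariant, finite and flat of degree $|G|$,
and that $G$ acts faithfully on every fiber.
Since $K$ is large, it is existentially closed in $K((q))$ by \cite[Proposition 1.1]{Pop}, so there is a $K$-homomorphism $R\rightarrow K$.
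Let $F$ be the function field of the corresponding fiber.
\end{proof}

By a theorem of Malle, Saxl and Weigel \cite{MSW}, every nonabelian finite simple group other than ${\rm PSU}_3(3)$ is generated by three involutions.
For these groups, Lemma \ref{lem:cover} applies with $\kappa=1$.
The group ${\rm PSU}_3(3)$ has a maximal subgroup ${\rm PSL}_2(7)$, see \cite{Atlas}.
Being a quotient of ${\rm PSL}_2(\Z)$, this subgroup is generated by two elements of orders $2$ and $3$.
Together with any involution outside the subgroup they generate ${\rm PSU}_3(3)$, so here Lemma \ref{lem:cover} applies with $\kappa=\frac43$.

Let $F/K(T)$ be the resulting extension with group $S$.
Then $FL/K(T)$ is Galois with group $S\times\Gal(L/K)$, and we claim that it satisfies the hypothesis of Corollary \ref{cor}.
Let $K(T)\subsetneqq M\subseteq FL$ be regular over $K$, of genus $g$ and degree $n$ over $K(T)$.
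Then $M\Qbar$ is a subfield of $F\Qbar$ of degree $n$ over $\Qbar(T)$.
So $S$ has a proper subgroup of index $n$ and therefore embeds into the symmetric group $S_n$.
This forces $n\geq5$, and $n\geq7$ if $S={\rm PSU}_3(3)$, whose order is divisible by $7$.
In both cases $(2-\kappa)n>4$.
Riemann--Hurwitz for $F\Qbar/M\Qbar$ now gives
$$
 2g-2\leq\frac{n}{|S|}(2g_F-2)=\kappa n<2n-4,
$$
so $g<n-1$, as claimed.

By Corollary \ref{cor} there is $t\in K$ such that $(FL)_t=F_tL$ has degree $|S|\cdot[L:K]$ over $K$.
Then $F_t/K$ is Galois with group $S$ and linearly disjoint from $L$.

\section{Proof of Proposition \ref{prop4}}

\noindent
A Galois extension $K/\Q$ is the special case $K_0=\Q$ and $K_i=K$ for $i\geq1$.
We show that every basic embedding problem $\beta\colon E\rightarrow\Gamma=\Gal(L/K)$ has a solution.
Then $G_K\cong\hat F_\omega$ by Lemma \ref{lem:basic},
and a PAC field with this absolute Galois group is Hilbertian by Roquette's theorem \cite[Corollary 27.3.3]{FJ}.
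Let $N=\ker\beta$.
As in Mel'nikov's work \cite{Melnikov} on normal subgroups of free profinite groups, we treat the case of a simple direct factor separately.

Suppose first that $E$ has a proper normal subgroup $H$ with $HN=E$.
Then $N\not\subseteq H$, so $H\cap N=1$ by the minimality of $N$.
Thus $E=H\times N\cong\Gamma\times N$, with $\beta$ the first projection.
Every normal subgroup of $N$ is then normal in $E$, so $N$ is simple.
By Proposition \ref{prop3}, $K$ has a Galois extension with group $N$ that is linearly disjoint from $L$.
Its compositum with $L$ gives a solution.

Now suppose that there is no such $H$.
Since $K$ is large and $\beta$ splits, Pop's theorem \cite[Main Theorem A]{Pop} gives a Galois extension $F/K(T)$ containing $L$,
and an isomorphism $\Gal(F/K(T))\cong E$ under which restriction to $L$ becomes $\beta$.
These data involve only finitely many elements of $K$.
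So there are a finite extension $k$ of $K_0$ inside $K$, and Galois extensions $F'/k(T)$ and $L'/k$ with $L'\subseteq F'\subseteq F$ and $L'\subseteq L$,
such that restriction identifies $E$ with $\Gal(F'/k(T))$ and $\Gamma$ with $\Gal(L'/k)$.
As a finite extension of a Hilbertian field, $k$ is Hilbertian \cite[Corollary 12.2.3]{FJ}.
Specializing $T$ to a suitable element of $k$ therefore gives an epimorphism $\rho\colon G_k\rightarrow E$ such that $\beta\rho$ is the restriction to $L'$.

Put $H_i=\rho(G_{kK_i})$.
Then $H_0=E$, and $H_{i+1}$ is normal in $H_i$ because $kK_{i+1}/kK_i$ is Galois.
Since $K=\bigcup_ikK_i$ and $E$ is finite, $H_i=\rho(G_K)$ for large $i$.
Moreover $\beta\rho(G_K)=\Gamma$, so $H_iN=E$ for all $i$.
If $\rho(G_K)\neq E$, then the first $H_i$ that differs from $E$ is a proper normal subgroup of $E$ with $H_iN=E$, contrary to our assumption.
Hence the restriction of $\rho$ to $G_K$ is a solution, and the proof is complete.

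\begin{Remark}
We do not know whether the tower in Proposition \ref{prop4} can be dispensed with, nor whether every field with (N) is Hilbertian.
The simplest covers to which Theorem \ref{thm:gonality} does not apply are the double covers $y^2=f(T)$ of positive genus.
If $K$ is not Hilbertian, then some polynomial $f\in K[T,X]$ without a root in $K(T)$ acquires a root in $K$ at all but finitely many $t\in\Q$.
These roots have bounded degree, say at most $d$.
So a counterexample would require proving (N) for the subfield they generate in the compositum $\Q^{(d)}$ of all number fields of degree at most $d$.
Whether $\Q^{(d)}$ itself has (N) was asked in \cite{BZ} and is open for $d\geq3$, see \cite{Kala}.
\end{Remark}

\end{document}
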